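\documentclass{elsarticle}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newdefinition{example}[thm]{Example}
\newproof{proof}{Proof}
\newproof{pot}{Proof of Theorem \ref{main}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Ze}{Z}
\DeclareMathOperator{\Jac}{J}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\sfli}{sfli}

\begin{document}
\begin{frontmatter}
\title{Zaks' conjecture for homomorphic images whose injective modules have finite flat dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the commutative rings $R$ such that, for each nonzero finitely generated ideal $I$, all injective $R/I$-modules have finite flat dimension. Neither coherence nor a uniform bound is assumed. Apart from Levy's local rings of length three, these rings are arithmetical, and the flat dimensions are at most $2$; this bound is sharp. In particular, a domain with this property is Pr\"ufer. The case of flat dimension zero is Zaks' conjecture, proved by Matlis for domains and extended to all rings by Adarbeh and Kabbaj. In that case we replace their residual coherence condition by an explicit list of rings.
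\end{abstract}
\end{frontmatter}

\section{Introduction}

\noindent Rings are commutative with $1$, and modules are unital. For a ring $R$, let $\sfli(R)$ be the supremum of the flat dimensions of the injective $R$-modules. Since products of injective modules are injective, $\sfli(R)$ is finite as soon as each of these dimensions is. This invariant equals the Gorenstein weak global dimension of $R$ \cite{Em}, and for Noetherian $R$ it is the self-injective dimension. The rings with $\sfli(R)=0$ are Matlis' \emph{semi-regular} rings, also known as IF rings. They are exactly the coherent self fp-injective rings \cite[Proposition 3.3]{M85}. In contrast, $\sfli(R)\leq1$ does not imply coherence.

In 1966, Levy \cite{Levy} determined the Noetherian rings with self-injective proper homomorphic images. Zaks later conjectured that a domain must be Pr\"ufer if its quotients by nonzero finitely generated ideals are semi-regular, and Matlis \cite{M85} proved this in 1985. In 2003, Couchot \cite{Cou03} showed that all such quotients of a chained ring are semi-regular. In 2016, Adarbeh and Kabbaj \cite[Theorem 2.1]{AK} treated arbitrary rings. They proved that these quotients are all semi-regular if and only if either $(R,M)$ is local with $M^2=0$ and $M$ of length at most $2$, or else $R$ is arithmetical, the quotients are all coherent, and $R_M$ is semi-regular whenever $R\to R_M$ is not injective. In related directions, Facchini and Faith \cite{FF} proved that $R$ is arithmetical if the total quotient ring of every homomorphic image is self fp-injective, and Couchot \cite{Cou12,Cou16} computed the flat dimensions of fp-injective modules over chained rings and local fqp-rings.

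Our main result (Theorem~\ref{main}) weakens the hypothesis $\sfli(R/I)=0$ to $\sfli(R/I)<\infty$ and gives a complete classification. For domains and for local rings, the two hypotheses turn out to be equivalent (Corollaries~\ref{jac} and~\ref{zaks}). We also obtain an explicit form of the theorem of Adarbeh and Kabbaj (Corollary~\ref{three}). Their proof depends on coherence and on the double annihilator condition, and neither is available here. We use instead a left exact functor attached to the residue field. Section~\ref{examples} shows that the theorem is sharp, and that it has no analogue for self fp-injectivity.

We write $\Ze(R)$, $\Jac(R)$ and $\Max(R)$ for the set of zero-divisors, the Jacobson radical and the maximal spectrum of $R$. For a module $N$, the symbols $\fd N$ and $l(N)$ denote its flat dimension and its length, and $N[I]$ is the submodule annihilated by the ideal (or element) $I$.

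\section{Main result}

\noindent A ring is \emph{chained} if its ideals are totally ordered, and \emph{arithmetical} if its localizations at maximal ideals are chained. Put
$$\rho(R):=\sup\{\sfli(R/I)\mid I\text{ a nonzero finitely generated proper ideal of }R\},$$
with $\sup\emptyset=0$. The rings with $\rho(R)=0$ are called \emph{residually semi-regular} in \cite{AK}.

\begin{thm}\label{main}
For a ring $R$, consider the conditions:
\begin{enumerate}
\item[$(\mathcal C_1)$] $(R,M)$ is local, $M^2=0$, and $l(M)=2$.
\item[$(\mathcal C_2)$] $R$ is arithmetical, and
\begin{enumerate}
\item[{\rm(a)}] $\Ann(ab)+(Rb:\Ann(a))=R$ for all $a,b\in R$;
\item[{\rm(b)}] if $M\in\Max(R)$, $\Ker(R\to R_M)\neq0$, and $\Ze(R_M)$ is not a flat $R_M$-module, then for each $a\in R$ there are $b\in\Ann(a)$ and $s\notin M$ with $s\Ann(a)\subseteq Rb$.
\end{enumerate}
\end{enumerate}
The following assertions are equivalent:
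\begin{enumerate}
\item[{\rm(i)}] $\sfli(R/I)<\infty$ for every nonzero finitely generated proper ideal $I$;
\item[{\rm(ii)}] $\rho(R)\leq2$;
\item[{\rm(iii)}] $R$ satisfies $(\mathcal C_1)$ or $(\mathcal C_2)$.
\end{enumerate}
\end{thm}

The values $0,1,2$ of $\rho$ all occur (Example~\ref{values}), and neither (a) nor (b) is redundant (Examples~\ref{nota} and~\ref{notb}).

The proof takes several lemmas. Most of them serve to show that (i) forces $R$ to be arithmetical when $(\mathcal C_1)$ fails. Complexes are graded homologically. \emph{Except for resolutions used to compute $\Tor$, they are assumed to vanish in all sufficiently high degrees}; they may be unbounded in negative degrees. Let $D(S)$ be the derived category of such complexes over a ring $S$. The first lemma constructs a variant of the unbounded tensor product studied in \cite{CCLP}.

\begin{lemma}\label{box}
Let $S$ be a ring with $n:=\sfli(S)<\infty$. Every module of finite flat dimension has flat dimension at most $n$, and every object of $D(S)$ is isomorphic to a complex of flat modules. For each module $N$, there is an exact $S$-linear functor $N\boxtimes_S-$ on $D(S)$, natural in $N$, given by $N\otimes_S-$ on complexes of flat modules. Moreover:
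\begin{enumerate}
\item[{\rm(i)}] The functors $H_i(-\boxtimes_SY)$ commute with direct limits and take short exact sequences to long exact sequences.
\item[{\rm(ii)}] If $H_i(Y)=0$ for $i>s$, then $H_i(N\boxtimes_SY)=0$ for $i>s+n$.
\item[{\rm(iii)}] If $Y$ is a module and $\fd N<\infty$, then $H_i(N\boxtimes_SY)\cong\Tor_i^S(N,Y)$ for all $i\in\mathbb Z$, naturally in $N$.
\item[{\rm(iv)}] If $T$ is a factor ring of $S$ with $\sfli(T)<\infty$, then $N\boxtimes_SY\cong N\boxtimes_T(T\boxtimes_SY)$, naturally in the $T$-module $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X\neq0$ and $p:=\fd X<\infty$, then $\Tor_p^S(-,X)$ is nonzero and left exact. So it is nonzero on an injective module, whence $p\leq n$.

Consider the homotopy categories $K_0\subseteq K_1\subseteq K_2$ of complexes whose terms are flat, of finite flat dimension, and arbitrary, respectively. Each object of $K_2$ maps quasi-isomorphically to an object of $K_1$, namely its injective resolution. Each $Y\in K_1$ receives a quasi-isomorphism from an object of $K_0$. Indeed, take a projective Cartan--Eilenberg resolution of $Y$, truncate the resolution of each $Y_i$ at its $n$th syzygy, which is flat, and form the total complex. By the standard cofinality criterion for Verdier quotients, the localizations of $K_0,K_1,K_2$ at the quasi-isomorphisms are equivalent.

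Let $F\in K_0$ be exact in degrees $>s$. Then $F_{\geq s}$ is a finite flat resolution of $C:=\operatorname{Coker}(F_{s+1}\to F_s)$. Hence
$$H_i(N\otimes_SF)=\Tor^S_{i-s}(N,C)=0\quad\text{for }i>s+n.$$
In particular, $N\otimes_S-$ preserves acyclicity on $K_0$. So it induces a functor on $D(S)$, and (ii) holds.

Now represent $Y$ by $F\in K_0$. Assertion (i) is clear, and (iv) holds because $T\otimes_SF$ consists of flat $T$-modules. For (iii), a finite flat resolution $P\to N$ induces a quasi-isomorphism $P\otimes_SF\to N\otimes_SF$. Thus the natural map $N\otimes_S^{\mathbf L}F\to N\otimes_SF$ is an isomorphism.
\hfill$\Box$\end{proof}

Let $(S,M,k)$ be a local ring with $\sfli(S)<\infty$. Define
$$h_i^S(N):=H_i(N\boxtimes_Sk),\qquad d(S):=\max\{i\mid h_i^S\text{ is not the zero functor}\},$$
and $G_S:=h^S_{d(S)}$. We omit $S$ from the notation when it is clear. We have $h_0(S)=k$ and $h_i(S)=0$ for $i\neq0$. So $0\leq d(S)\leq\sfli(S)$, and $d(S)=0$ if and only if $G(S)\neq0$. By linearity, $M$ annihilates every $h_i(N)$. The functor $G$ is $S$-linear, is left exact, and commutes with direct limits.

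If $I$ is a proper ideal with $r$ generators, then $N[I]$ is the kernel of a map $N\to N^r$ which $G$ sends to zero. Therefore
\begin{equation}\label{torsion}
G(N[I])=G(N)\quad\text{for every finitely generated proper ideal }I.
\end{equation}

The next lemma is an analogue of the depth formula for complexes; compare \cite{FI}.

\begin{lemma}\label{top}
Let $(S,M,k)$ be local with $\sfli(S)<\infty$. Let $Y\in D(S)$ have its homology annihilated by $M$ and zero in degrees $>s$. Let $N$ be a module with $h_i(N)=0$ for $i>t$. Then $H_i(N\boxtimes Y)=0$ for $i>s+t$, and there is an isomorphism, natural in $N$,
$$H_{s+t}(N\boxtimes Y)\cong h_t(N)\otimes_kH_s(Y).$$
\end{lemma}

\begin{proof}
For a $k$-vector space $U$, taking direct sums gives $H_i(N\boxtimes U)\cong h_i(N)\otimes_kU$. Consider the truncation triangle $\Sigma^sH_s(Y)\to Y\to Y'$, where $Y'$ has homology in degrees $<s$. For $i>s+t$, it shows that $H_i(N\boxtimes Y)$ embeds in $H_i(N\boxtimes Y')$. Iterating and using Lemma~\ref{box}(ii), we obtain the first assertion. Applied to $Y'$, that assertion gives $H_i(N\boxtimes Y')=0$ for $i\geq s+t$. The triangle now gives the second assertion.
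\hfill$\Box$\end{proof}

\begin{lemma}\label{change}
Let $S$ be local and $T:=S/I$, where $I$ is a finitely generated proper ideal. Assume that $\sfli(S)$ and $\sfli(T)$ are finite. Then:
\begin{enumerate}
\item[{\rm(i)}] There is a vector space $U\neq0$ such that $G_S\cong G_T\otimes_kU$ on $T$-modules.
\item[{\rm(ii)}] $d(T)=0$ if and only if $G_S(T)\neq0$.
\item[{\rm(iii)}] If $d(S)=0$, then $G_S\cong G_T$ on $T$-modules, and $\dim_kG_S(T)\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y:=T\boxtimes_Sk$, so that $h_i^S(N)\cong H_i(N\boxtimes_TY)$ for every $T$-module $N$. By (\ref{torsion}), $G_S$ is nonzero on some $T$-module. So $Y\neq0$. Let $U:=H_s(Y)=h_s^S(T)$ be its highest nonzero homology module. By Lemma~\ref{top} over $T$, the highest $h_i^S$ which is nonzero on $T$-modules is $h^S_{s+d(T)}\cong G_T\otimes_kU$. Hence $d(S)=s+d(T)$, which proves (i) and (ii).

If $d(S)=0$, then
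$$k=G_S(S)=G_S(S[I])\cong G_T(S[I])\otimes_kU.$$
So $\dim_kU=1$. Since $G_T(T)$ is $0$ or $k$, (iii) follows.
\hfill$\Box$\end{proof}

We say that a local ring $S$ has property $(\mathcal F)$ if $\sfli(S/I)<\infty$ for every finitely generated proper ideal $I$, \emph{including} $I=0$. Each such $S/I$ then has $(\mathcal F)$.

\begin{lemma}\label{zero}
Let $(S,M,k)$ have $(\mathcal F)$, with $d(S)=0$. For every nonzero ideal $L$, the map $G(S)\to G(S/L)$ is zero. Equivalently, $G(L)=k$.
\end{lemma}

\begin{proof}
Otherwise, $G(S)\to G(S/Sx)$ is nonzero for some $0\neq x\in M$. For a module $N$, consider the evaluation map
$$\eta_N:N\otimes_Sk=\Hom_S(S,N)\otimes_SG(S)\longrightarrow G(N).$$
It is bijective when $\fd_SN<\infty$, by Lemma~\ref{box}(iii). Let $E$ be the injective hull of $S$. Then $E/ME\cong G(E)\supseteq G(S)\neq0$.

Let $y\in Sx$ and $T:=S/Sy$. The map $G(S)\to G(T)$ is nonzero. By Lemma~\ref{change}, it is bijective, $d(T)=0$, and $G_S\cong G_T$ on $T$-modules. Hence, for a $T$-module $N$, the map $\eta_N$ identifies with the evaluation map over $T$. It is therefore bijective for the injective $T$-module $E[y]$. As $G(E[y])=G(E)$ by (\ref{torsion}), the inclusion induces an isomorphism
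\begin{equation}\label{fibre}
E[y]\otimes_Sk\cong E\otimes_Sk\neq0.
\end{equation}

Taking $y=x$ gives $E=E[x]+ME$. So $0\neq xE=MxE$, whence $Mx\neq0$. Now fix $0\neq y\in Mx$ and $T:=S/Sy$, and use (\ref{fibre}) to choose $e\in E[x]\setminus ME$. Since $d(T)=0$, we have
$$\Tor_i^T(E[y],k)\cong h_i^T(E[y])=0\quad\text{for }i>0.$$
The change of rings spectral sequence thus gives a natural isomorphism
$$\Tor_1^S(E[y],k)\cong E[y]\otimes_T\Tor_1^S(T,k)\cong(E[y]\otimes_Sk)\otimes_k(Sy/My).$$
So the map $f:T\to E[y]$, $1\mapsto e$, induces the nonzero map $w\mapsto\bar e\otimes w$ on $\Tor_1^S(-,k)$. But $f$ factors through $S/Sy\to S/Sx$, which induces the zero map $Sy/My\to Sx/Mx$. This is a contradiction.
\hfill$\Box$\end{proof}

\begin{lemma}\label{dzero}
Let $(S,M,k)$ have $(\mathcal F)$, with $d(S)=0$. Then $S$ is chained, and $G(S/Sa)\neq0$ for every $a\in M$.
\end{lemma}

\begin{proof}
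Let $\mathcal A$ be the set of finitely generated ideals $I$ with $G(S/I)\neq0$. It contains $0$. If $I\in\mathcal A$, then Lemma~\ref{change} allows us to apply Lemma~\ref{zero} to $S/I$. We get
\begin{equation}\label{strict}
G(S/I)\to G(S/L)\ \text{ is zero whenever }I\in\mathcal A\text{ and }I\subsetneq L.
\end{equation}

We claim that $\mathcal A$ is a chain. If $I,J\in\mathcal A$ are incomparable, then (\ref{strict}) and the exact sequence
$$0\to S/(I\cap J)\to S/I\oplus S/J\to S/(I+J)$$
give $\dim_kG(S/(I\cap J))=2$. But this space is the direct limit of the spaces $G(S/L)$, with $L\subseteq I\cap J$ finitely generated, and these have dimension at most $1$. This proves the claim. It remains to show that $Sa\in\mathcal A$ for every $0\neq a\in M$.

By Lemma~\ref{zero}, $G(S/\Ann(a))\cong G(Sa)\neq0$. So $G(S/J)\to G(S/\Ann(a))$ is nonzero for some finitely generated $J\subseteq\Ann(a)$. Then $J\in\mathcal A$, and (\ref{strict}) forces $J=\Ann(a)$. Also $J\neq0$, since $G(J)=G(S)$ by (\ref{torsion}).

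Let $E$ be the injective hull of $S$. If $J$ has $r$ generators, then $E/E[J]$ is a nonzero submodule of $E^r$. By induction on $r$, any nonzero submodule of $E^r$ contains a nonzero submodule which embeds in $E$, and hence contains a copy of a nonzero ideal. So $G(E/E[J])\neq0$ by Lemma~\ref{zero}. Since $G(E[J])=G(E)$, the long exact sequence gives
\begin{equation}\label{minus}
h^S_{-1}(E[J])\neq0.
\end{equation}

Put $T:=S/J$ and $Y:=T\boxtimes_Sk$. Then $d(T)=0$, $H_0(Y)\cong k$, and $H_i(Y)=0$ for $i>0$. Suppose that $H_{-1}(Y)=0$. There is then a triangle $k\to Y\to Y'$ in $D(T)$, with the homology of $Y'$ in degrees $\leq-2$. As $E[J]$ is injective over $T$, Lemma~\ref{box}(iii) gives $H_{-1}(E[J]\boxtimes_Tk)=0$. Lemma~\ref{top} gives $H_{-1}(E[J]\boxtimes_TY')=0$. Hence $H_{-1}(E[J]\boxtimes_TY)=0$, contrary to (\ref{minus}).

Consequently $h^S_{-1}(Sa)\cong H_{-1}(Y)\neq0$. The exact sequence
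$$G(S/Sa)\to h^S_{-1}(Sa)\to h^S_{-1}(S)=0$$
shows that $Sa\in\mathcal A$.
\hfill$\Box$\end{proof}

The next two lemmas remove the assumption on $d$.

\begin{lemma}\label{union}
If $(R,M,k)$ has $(\mathcal F)$, then $M$ is a directed union of principal ideals.
\end{lemma}

\begin{proof}
We may assume $M\neq0$. The nonzero functor $G_R$ commutes with direct limits and is left exact. So it is nonzero on a finitely generated module, hence on a cyclic module, and hence on $R/I_0$ for some finitely generated proper ideal $I_0$. By Lemmas~\ref{change}(ii) and~\ref{dzero}, for every finitely generated proper ideal $I\supseteq I_0$, the ring $R/I$ is chained and $d(R/I)=0$.

Let $I_1\supseteq I_0$ be a finitely generated proper ideal. We claim that there are finitely generated proper ideals $I\supseteq I_1$ and $L$ such that
\begin{equation}\label{IL}
I^2\subseteq L\subseteq MI\quad\text{and}\quad G_{R/I}(I/L)\neq0.
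\end{equation}
If $M$ is finitely generated, take $I:=M$ and $L:=M^2$, and note that $G_k$ is the identity functor.

Otherwise, the maximal ideal $\overline M$ of the chained ring $R/I_1$ is not principal, so $\overline M=\overline M^2\neq0$. Choose $u\in M$ with $\bar u^2\neq0$, and put $I:=I_1+Ru$ and $T:=R/I$. If $MI=I^2$, then $(\bar u^2)=\overline M\bar u=\overline M(\bar u^2)$, against Nakayama's lemma. So we can choose $z\in MI\setminus I^2$. Put $L:=I^2+Rz$. Since $T$ is chained, the class of $z$ in $I/I^2$ has the form $tw$, with $t$ a nonunit of $T$ and $w\in I/I^2$. As $tw\neq0$, we have $\Ann_T(w)\subseteq Tt$. Thus $I/L$ contains $Tw/Ttw\cong T/Tt$, and Lemma~\ref{dzero} gives (\ref{IL}).

Put $S:=R/L$. By (\ref{IL}) and Lemma~\ref{change}(i), $0\neq G_S(I/L)\subseteq G_S(S)$. Hence $d(S)=0$, and $S$ is chained by Lemma~\ref{dzero}. So $I/L$ is cyclic, and $I$ is principal by Nakayama's lemma. Every finite subset of $M$ therefore lies in a proper principal ideal.
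\hfill$\Box$\end{proof}

\begin{lemma}\label{local}
A local ring $(R,M,k)$ with $(\mathcal F)$ is chained.
\end{lemma}

\begin{proof}
If $M$ is principal, let $F:=R$ and let $\varphi:F\to R$ be multiplication by a generator. Otherwise, Lemma~\ref{union} implies $M=M^2$, and we let $\varphi:F:=M\otimes_RM\to R$ be the multiplication map. The tensor square of an idempotent ideal which is a directed union of principal ideals is flat \cite[Proposition 2.1.7(i)]{GR}. So, in both cases, $F$ is flat, $\varphi(F)=M$, $\dim_k(F\otimes_Rk)\leq1$, and $\varphi(f)g=\varphi(g)f$ for all $f,g\in F$. Let $K$ be the complex $F\xrightarrow{\varphi}R$ in degrees $1$ and $0$.

Let $I$ be a finitely generated proper ideal, $S:=R/I$, and $Y:=S\otimes_RK$. Then $H_0(Y)=k$, and the identity $\varphi(f)g=\varphi(g)f$ shows that $MH_1(Y)=0$. The complex $k\boxtimes_SY=k\otimes_RK$ is nonzero and has zero differential. Its highest nonzero homology has dimension $1$. By Lemma~\ref{top}, the spaces $h_i^S(k)$ cannot all vanish; let $h_t^S(k)$ be the highest nonzero one. The same lemma gives
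$$h_t^S(k)\otimes_kH_1(Y)\cong H_{t+1}(k\otimes_RK).$$
Hence $\dim_kH_1(Y)\leq1$. Finally, $0\to I\otimes_RK\to K\to Y\to0$ yields an exact sequence
$$H_1(Y)\to I/MI\xrightarrow{\ 0\ }k.$$
So $I$ is principal. A local ring whose finitely generated ideals are principal is chained.
\hfill$\Box$\end{proof}

We turn to modules over a chained ring $V$. A module $X$ is flat if and only if $X[b]=\Ann(b)X$ for all $b\in V$. Also, $ab\neq0$ implies $\Ann(b)\subseteq Va$. We shall use the following results of Couchot \cite[Theorems 10 and 11]{Cou03}.
\begin{enumerate}
\item[(A)] If $V$ is not a field, then $V$ is semi-regular if and only if its maximal ideal is not flat, if and only if some nonzero element has a nonzero principal annihilator.
\item[(B)] $V/Vc$ is semi-regular for every nonzero nonunit $c$.
\end{enumerate}
If $V$ is semi-regular, then it is coherent and self fp-injective, so $\Ann(a)$ is principal and $\Ann(\Ann(a))=Va$ for all $a\in V$. Consider the following condition on a $V$-module $X$:
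\begin{equation}\label{D}
X[b]\subseteq aX\quad\text{whenever }a,b\in V\text{ and }ab\neq0.\tag{D}
\end{equation}
In the next lemma, (ii) adapts an argument of \cite{Cou12}, and (iii) also follows from \cite{Cou16}.

\begin{lemma}\label{chain}
Let $V$ be a chained ring, $Z:=\Ze(V)$, and $X$ a $V$-module.
\begin{enumerate}
\item[{\rm(i)}] $X$ satisfies {\rm(\ref{D})} if and only if $X[c]$ is flat over $V/Vc$ for every nonzero nonunit $c$.
\item[{\rm(ii)}] If $Z$ is flat and $X$ satisfies {\rm(\ref{D})}, then $\fd_VX\leq2$.
\item[{\rm(iii)}] If $Z$ is not flat and $\sfli(V)<\infty$, then $V$ is semi-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $Z$ is a prime ideal on which every $s\notin Z$ acts bijectively.

(i) If $c=ab\neq0$, then $(Vc:b)=Va$. So $X[c]$ is flat over $V/Vc$ exactly when $X[b]=aX[c]$ for all factorizations $c=ab$. This equality is equivalent to $X[b]\subseteq aX$.

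(ii) Each $z\in Z$ lies in $Z[w]=\Ann(w)Z$ for some $w\neq0$. Hence $Z=Z^2$. Let $b\neq0$. By flatness of $Z$, we have $(Z\otimes X)[b]=Z\otimes X[b]$, which is generated by the elements $zu\otimes x$ with $z,u\in Z$ and $x\in X[b]$. Since $\Ann(u)\cap Vb\neq0$, there is $a$ with $ab\neq0$ and $uab=0$. By (\ref{D}), $x\in aX$. So $zu\otimes x\in\Ann(b)(Z\otimes X)$, and $Z\otimes X$ is flat. Consider the exact sequence
$$0\to\Tor_1^V(V/Z,X)\to Z\otimes X\to X\to X/ZX\to0.$$
Its end terms are modules over the valuation domain $V/Z$, and the left one is torsion-free. Since $\fd_V(V/Z)\leq1$, their flat dimensions over $V$ are at most $1$ and $2$, respectively. Hence $\fd_VX\leq2$.

(iii) The maximal ideal of $Q:=V_Z$ is $Z$, and it is not flat over $Q$. So $Q$ is semi-regular by (A). Suppose that $V\neq Q$. Since $\fd_V(Q/V)\leq1$, the module $C:=\Hom_{\mathbb Z}(Q/V,\mathbb Q/\mathbb Z)$ has injective dimension at most $1$, and therefore finite flat dimension. As $Q/V$ is a nonzero divisible $V/Z$-module, $C$ is a nonzero torsion-free $V/Z$-module. Thus $C_Z$ is a nonzero $Q/Z$-vector space of finite flat dimension over $Q$. It is flat by Lemma~\ref{box}. So $Q/Z$, and hence $Z$, is flat over $Q$, a contradiction.
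\hfill$\Box$\end{proof}

\begin{pot}
The implication (ii)$\Rightarrow$(i) is trivial. Under $(\mathcal C_1)$, the proper factor rings of $R$ are local of length at most $2$, hence quasi-Frobenius, and so $\rho(R)=0$. Assume from now on that $(\mathcal C_1)$ fails.

{\bf Step 1:} (i) implies that $R$ is arithmetical. Let $M\in\Max(R)$, $V:=R_M$ and $P:=MV$, and suppose that $V$ is not chained. Localization does not increase $\sfli$, because injective modules over a localization are injective over the original ring. By Lemma~\ref{local}, $V/Vz$ is chained for all $0\neq z\in P$, and $\sfli(V)=\infty$. The latter shows that $R\to V$ is injective, since $V\cong(R/Rr)_M$ for any $r$ in the kernel.

Let $x,y\in V$ generate incomparable ideals. They remain incomparable modulo any $z\in P(x,y)$, so $Px=Py=0$. This applies to every incomparable pair. Suppose that there is $t\in P\setminus(x,y)$. As $V/Vx$ is chained, $0\neq y-cx\in Pt$ for some $c\in V$. So $Pt\neq0$, and $Vt$ is comparable with every principal ideal. Hence $x=at$ and $y=bt$, with $Va$ and $Vb$ incomparable. Then $x\in Pa=0$, which is absurd. Thus $P=(x,y)$, $P^2=0$ and $l(P)=2$. Since $R\subseteq V$, we get $M^2=0$. So $R=V$ satisfies $(\mathcal C_1)$, a contradiction.

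{\bf Step 2:} localizations of injective modules. Assume now that $R$ is arithmetical. For $M\in\Max(R)$, put $V:=R_M$, and let $\mathcal X_M$ be the class of modules $E_M$ with $E$ injective over $R$. It contains all injective $V$-modules. For $a,b\in R$, we have
\begin{equation}\label{dict}
X[b]\subseteq aX\text{ for all }X\in\mathcal X_M\iff s\Ann(a)\subseteq Rb\text{ for some }s\notin M.
\end{equation}
Indeed, the right side gives $sE[b]\subseteq E[\Ann(a)]=aE$ for every injective $E$. Conversely, let $E$ be the injective hull of $R/Rb$. The left side gives $s\bar1\in aE$ for some $s\notin M$, whence $s\Ann(a)\subseteq Rb$. Since $ab\neq0$ in $V$ exactly when $\Ann(ab)\subseteq M$, it follows that \emph{{\rm(a)} holds if and only if, for every $M$, all members of $\mathcal X_M$ satisfy {\rm(\ref{D})}.}

Let $I\subseteq M$ be a nonzero finitely generated ideal, and write $I_M=Vc$. The injective $R/I$-modules are the modules $E[I]$ with $E$ injective over $R$. Their localizations at $M$ are the $V/Vc$-modules $X[c]$ with $X\in\mathcal X_M$. As $I$ varies, every nonzero proper principal ideal $Vc$ occurs, and $c=0$ occurs exactly when $\Ker(R\to R_M)\neq0$. For $c\neq0$, a $V/Vc$-module of finite flat dimension is flat, by (B) and Lemma~\ref{box}. So Lemma~\ref{chain}(i) shows that (i) implies (a). It also shows that, whenever (a) holds,
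\begin{equation}\label{rho}
\rho(R)=\sup\{\fd_{R_M}X\mid M\in\Max(R),\ \Ker(R\to R_M)\neq0,\ X\in\mathcal X_M\}.
\end{equation}

{\bf Step 3:} (i) implies (b). Let $M$ be as in (b). Then $\sfli(V)<\infty$, and every $X\in\mathcal X_M$ has finite flat dimension by Step 2. By Lemma~\ref{chain}(iii), $V$ is semi-regular, so every such $X$ is flat. Given $a\in R$, choose $b\in\Ann_R(a)$ with $\Ann_V(a)=Vb$. Then $\Ann_V(b)=Va$, so $X[b]=aX$ for all $X\in\mathcal X_M$. Now (\ref{dict}) gives (b).

{\bf Step 4:} $(\mathcal C_2)$ implies (ii). Let $M$ and $X$ be as in (\ref{rho}). If $\Ze(V)$ is flat, then $\fd_VX\leq2$ by Lemma~\ref{chain}(ii). Otherwise, $V$ is not a domain, and by (b) the annihilators of its elements are principal. So $V$ is semi-regular by (A). Any principal ideal of $V$ therefore has the form $\Ann_V(a)$ with $a\in R$. It is generated by the element $b$ which (b) provides for $a$, and (\ref{dict}) gives $X[b]\subseteq aX\subseteq\Ann_V(b)X$. Hence $X$ is flat. By (\ref{rho}), $\rho(R)\leq2$.
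\hfill$\Box$\end{pot}

Our first application covers all domains and all local rings.

\begin{corollary}\label{jac}
Let $R$ be a ring with $\Ze(R)\subseteq\Jac(R)$. The following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $\sfli(R/I)<\infty$ for every nonzero finitely generated proper ideal $I$;
\item[{\rm(ii)}] $R$ is residually semi-regular;
\item[{\rm(iii)}] $R$ is arithmetical or satisfies $(\mathcal C_1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
It remains only to show that $\rho(R)=0$ when $R$ is arithmetical. All the maps $R\to R_M$ are injective. So, if $ab\neq0$, the inclusion $\Ann(a)\subseteq Rb$ holds locally, and hence globally. This gives (a), and (\ref{rho}) gives $\rho(R)=0$.
\hfill$\Box$\end{proof}

In particular, Zaks' conjecture holds with any finite flat dimension in place of flatness.

\begin{corollary}\label{zaks}
A domain $R$ is Pr\"ufer if and only if, for every nonzero finitely generated proper ideal $I$, each injective $R/I$-module has finite flat dimension.
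\end{corollary}

Next, we make \cite[Theorem 2.1]{AK} explicit. No condition on the factor rings remains.

\begin{corollary}\label{three}
A ring $R$ is residually semi-regular if and only if one of the following holds:
\begin{enumerate}
\item[{\rm(1)}] $R$ satisfies $(\mathcal C_1)$;
\item[{\rm(2)}] $R$ is arithmetical and semi-regular;
\item[{\rm(3)}] $R$ is arithmetical and $\Ze(R)\subseteq\Jac(R)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Corollary~\ref{jac} gives sufficiency in cases (1) and (3). In case (2), which is also in \cite{AK}, all members of each $\mathcal X_M$ are flat and so satisfy (\ref{D}). Hence (\ref{rho}) applies and gives $\rho(R)=0$.

Conversely, let $\rho(R)=0$ and suppose that (1) fails. Then $R$ satisfies $(\mathcal C_2)$. If none of the maps $R\to R_M$ is injective, then (\ref{rho}) shows that every injective $R$-module is locally flat, and (2) holds. Otherwise, $\Ze(R)\subseteq M$ for some $M\in\Max(R)$. Let $N\neq M$ be a maximal ideal, and pick $s\in N\setminus M$. Then $s$ is a regular nonunit of $R_N$, so $R_N/sR_N$ has flat dimension $1$. Thus $R_N$ is not semi-regular, by Lemma~\ref{box}. By (\ref{rho}), $R\to R_N$ is injective, that is, $\Ze(R)\subseteq N$. So (3) holds.
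\hfill$\Box$\end{proof}

For coherent rings, conditions (a) and (b) disappear.

\begin{corollary}\label{coherent}
Let $R$ be coherent. Then $R/I$ has finite self fp-injective dimension for every nonzero finitely generated proper ideal $I$ if and only if $R$ is arithmetical or satisfies $(\mathcal C_1)$. In that case, these dimensions are at most $1$.
\end{corollary}

\begin{proof}
Over a coherent ring $S$, we have $\Tor_i^S(N,E)\cong\Hom_S(\Ext_S^i(N,S),E)$ for $N$ finitely presented and $E$ injective. So the self fp-injective dimension of $R/I$ is $\sfli(R/I)$, and necessity follows from Theorem~\ref{main}.

Let $R$ be coherent and arithmetical. Each $\Ann(a)$ is finitely generated, so an inclusion $\Ann(a)_M\subseteq R_Mb$ gives $s\Ann(a)\subseteq Rb$ for some $s\notin M$. This proves (a), and the conclusion of (b) for every $M$. By (A), each $R_M$ is a valuation domain or is semi-regular. In the latter case, the members of $\mathcal X_M$ are flat, as in Step 4. So $\rho(R)\leq1$ by (\ref{rho}).
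\hfill$\Box$\end{proof}

\section{Examples}\label{examples}

\noindent We begin with the sharpness of the bound. The symbol $\ltimes$ denotes a trivial ring extension.

\begin{example}\label{values}
Clearly $\rho(\mathbb Z)=0$ and $\rho(\mathbb Z\times\mathbb Z)=1$. Let $(W,P)$ be a valuation domain with value group $\mathbb Q$, let $0\neq t\in P$, and put $V:=W/tP$. Then $\Ze(V)=P/tP\cong P\otimes_WV$ is flat over $V$. Injective $V$-modules satisfy (\ref{D}), so $\sfli(V)\leq2$ by Lemma~\ref{chain}(ii). The ideal $Vt\cong W/P$ has flat dimension exactly $1$ over $V$. Hence $\fd_V(V/Vt)=2$, and $\sfli(V)=2$ by Lemma~\ref{box}. By (B), $\rho(V\times V)=2$.
\end{example}

The next two examples show that both conditions in $(\mathcal C_2)$ are needed.

\begin{example}\label{nota}
Let $W$ be a discrete valuation domain with uniformizer $t$ and residue field $k$. Let $R$ be the subring of $W\times k^{\mathbb N}$ consisting of the pairs $(w,(x_n))$ with $x_n=\bar w$ for almost all $n$. Its localizations at maximal ideals are copies of $W$ and $k$. So $R$ is arithmetical, satisfies (b), and has $\sfli(R)\leq1$. For $a:=(t,0)$, we have $\Ann(a)=\Ann(a^2)=0\times k^{(\mathbb N)}$ and $(Ra:\Ann(a))=Ra$. Thus (a) fails for $b=a$, and $\rho(R)=\infty$.
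\end{example}

\begin{example}\label{notb}
For a prime $p$, the ring $V:=\mathbb Z_{(p)}\ltimes\mathbb Q$ is chained. It is not semi-regular, since it has regular nonunits. The ideal $\Ze(V)=0\ltimes\mathbb Q$ is not idempotent, so it is not flat, by the proof of Lemma~\ref{chain}(ii). Hence $\sfli(V)=\infty$ by Lemma~\ref{chain}(iii). Condition (a) holds in chained rings and passes to finite products. So $V\times V$ is arithmetical and satisfies (a), while $\rho(V\times V)=\infty$.

On the other hand, $\mathbb Z\ltimes\mathbb Q$ falls under Corollary~\ref{three}(3). It is residually semi-regular, although it is neither local nor coherent.
\end{example}

Finally, one could try to weaken semi-regularity by dropping coherence and keeping self fp-injectivity. Iterated trivial extensions show that the ring then need not be arithmetical. In particular, Corollary~\ref{coherent} fails without coherence, even in dimension zero.

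\begin{example}\label{fp}
Let $R_0$ be a field and $R_{n+1}:=R_n\ltimes N_n$, where $N_n$ is the direct sum of a set of representatives of the finitely presented $R_n$-modules. The ring $R:=\bigcup_nR_n$ is local and retracts onto each $R_n$. Since $N_0$ is infinite-dimensional, $R$ is not arithmetical and does not satisfy $(\mathcal C_1)$.

We claim that $S:=R/I$ is self fp-injective for every finitely generated proper ideal $I$. By \cite{Jain}, it suffices to show that each finitely presented $S$-module $N$ is torsionless. Let $0\neq x\in N$. For large $n$, we can write $I=I'R$, $N=N'\otimes_{R_n}R$ and $x=x'\otimes1$, where $I'$ is a finitely generated ideal of $R_n$ and $N'$ is a finitely presented $R_n/I'$-module. The module $N'$ is a direct summand of $N_n$ annihilated by $I'$. So it embeds in $R_{n+1}/I'R_{n+1}$, which embeds in $S$ because of the retraction. The induced $S$-linear map $N\to S$ does not vanish at $x$, as required.
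\end{example}

\end{document}
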